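\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\calF{\mathscr{F}}
\def\calG{\mathscr{G}}
\def\calM{\mathscr{M}}
\def\calV{\mathscr{V}}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{The Diamond Lemma for operads via maximal packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Diamond Lemma of Dotsenko and Khoroshkin for shuffle operads. In each reducible tree monomial, we choose a maximal family of disjoint leading terms and replace all of them at once by the corresponding relations. If the $S$-polynomials reduce to zero, the resulting elements form a basis of the ideal with distinct leading terms. This is proved by one induction, with no case distinction.
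\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results}
The theory of Gr\"obner bases for operads, due to Dotsenko and Khoroshkin~\cite{DK} (see also~\cite{BD}), rests on a version of Bergman's Diamond Lemma~\cite{Bergman}: generators of an ideal in a free shuffle operad form a Gr\"obner basis exactly when their $S$-polynomials reduce to zero. The aim of this note is to simplify its proof.

The combinatorial proofs known to us have a local and a global step. The local step compares two arbitrary multiples of relations with the same leading term. It splits into cases, according to whether the two relations are applied at overlapping or at disjoint places. In~\cite{DK}, and in the Gr\"obner--Shirshov literature (for instance~\cite{BCQ}), the global step cancels the top summands of a representation two at a time, by induction on their leading term and on their number. In the rewriting approach \cite{Bergman,Hellstrom,MR}, it passes from local confluence to uniqueness of normal forms. There are also homological proofs \cite{Golod,DT}, which use the Shafarevich complex or a resolution extending it.

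We write down a basis of the ideal instead. Given a reducible monomial~$\alpha$, pack it with disjoint leading terms of relations until there is no room for another one. Replace each of them by its whole relation, and call the result~$b_\alpha$. Every leading term occurring in $\alpha$ \emph{overlaps} a member of the packing, since otherwise there would be room for it. So one $S$-polynomial connects any multiple with leading term $\alpha$ to $b_\alpha$, modulo smaller multiples, and the $b_\alpha$ span the ideal by induction. Their leading terms are distinct, so there is no cancellation to analyse. Of the disjoint case, all that remains is that substitution is multilinear, which is used once to expand~$b_\alpha$.

Two earlier ideas enter here. Chenavier and Lucas~\cite{CL} select one rewriting rule for each reducible basis vector, and show by induction that the selected rules span all relations. Our induction is of the same kind. However, their selection is arbitrary, and their Diamond Lemma assumes that \emph{all} pairs of rules with the same source are joinable, so the passage to overlaps has to be made separately. The second idea is to compare every reduction of a term with one maximal simultaneous reduction. It comes from Takahashi's proof of the Church--Rosser theorem~\cite{Takahashi}; see also~\cite{vO}. For associative algebras whose leading terms never overlap, the packing is unique, and one is in the situation studied by Anick~\cite{Anick}. The contribution of this note is the use of a maximal packing in the presence of overlaps, which we have not seen elsewhere. No result of the cited papers is needed in the proof.

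\subsection{Outline of the paper}
Section~\ref{free} recalls tree monomials and the replacement of subtrees. Section~\ref{grobner} contains the Diamond Lemma; the heart of the proof is Proposition~\ref{basis}. Section~\ref{examples} gives two examples, and Section~\ref{further} indicates extensions.

\section{Free shuffle operads}\label{free}

The ground field is arbitrary. The notions in this section are those of~\cite{DK}.

\subsection{Trees and admissible orderings}
Fix a collection $\calV=\{\calV(k)\}_{k\ge1}$ of vector spaces with chosen bases. A \emph{tree monomial} of arity $n$ is a rooted tree with leaves labelled bijectively by $1,\ldots,n$, in which each vertex with $k$ inputs carries a basis element of $\calV(k)$. The degenerate tree, which has one edge and no vertices, is allowed. The \emph{mark} of an edge is the smallest leaf above it, and the inputs of each vertex are ordered by their marks. We also use other finite sets of integers as labels, identifying trees that differ by an increasing relabelling.

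If the leaf sets $I$ and $J$ of $\alpha$ and $\beta$ satisfy $I\cap J=\{\min J\}$, we may graft $\beta$ onto the leaf $\min J$ of $\alpha$. These graftings are the \emph{elementary shuffle compositions} $\alpha\circ_{i,\sigma}\beta$, where the type $(i,\sigma)$ records the relative order of the elements of $I$ and $J$. The free shuffle operad $\calF$ on $\calV$ has the tree monomials as a basis, and its compositions are extended bilinearly. An \emph{ideal} is a subcollection closed under compositions with elements of $\calF$ on either side. All elements considered are homogeneous in arity.

\begin{definition}
An \emph{admissible ordering} is a well-ordering of the tree monomials of each arity such that $\alpha\le\alpha'$ and $\beta\le\beta'$ imply $\alpha\circ_{i,\sigma}\beta\le\alpha'\circ_{i,\sigma}\beta'$.
\end{definition}

A composition of a given type is then strictly increasing in each argument, because either factor can be recovered from the composite and the other factor. We fix any admissible ordering, and write $\lt(f)$ for the largest monomial of $f\ne0$. The well-ordering condition is implicit in~\cite{DK}, where the proof uses induction on leading terms. Example~\ref{well} shows that it cannot be dropped.

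\subsection{Divisibility and replacement}
A \emph{subtree} $P$ of $\alpha$ is a nonempty connected set of vertices, taken with all incident edges. Subtrees are called \emph{disjoint} if they have no common vertex. Numbering the $k$ inputs of $P$ by increasing marks turns $P$ into a tree monomial $\alpha|_P$ of arity $k$, called a \emph{divisor} of $\alpha$. For any monomial $\beta$ of arity $k$, let $m_{\alpha,P}(\beta)$ be the result of cutting out $P$ and gluing in $\beta$, with its leaf $j$ at the $j$th input. We extend $m_{\alpha,P}$ linearly. Note that $m_{\alpha,P}(\alpha|_P)=\alpha$.

\begin{proposition}\label{replace}
\begin{itemize}
\item[(a)] The map $m_{\alpha,P}$ is an iteration of compositions with fixed monomials, and so is strictly increasing on monomials. Conversely, an iteration of this kind that takes a nondegenerate monomial $\beta$ to $\alpha$ equals $m_{\alpha,P}$, where $P$ is the copy of~$\beta$.
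\item[(b)] If $P\subset U$ are subtrees of $\alpha$ and $\gamma=\alpha|_U$, then $\gamma|_P=\alpha|_P$ and $m_{\alpha,P}(f)=m_{\alpha,U}(m_{\gamma,P}(f))$.
\item[(c)] Pairwise disjoint subtrees $P_1,\ldots,P_r$ can be replaced in any order, with the same result $m_{\alpha;P_1,\ldots,P_r}(f_1,\ldots,f_r)$. This expression is multilinear, and on monomials it is strictly increasing in each argument.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Label the leaves of $\beta$, in order, by the marks of the inputs of $P$. Graft onto them, one at a time, the branches of $\alpha$ that enter $P$. Then graft the result onto the rest of $\alpha$. Each step is an elementary shuffle composition whose type does not depend on $\beta$. The converse holds because such compositions preserve the relative order of the marks in each factor.

(b), (c) We only have to check that the inputs of a subtree keep their numbering. Passing from $\alpha$ to $\alpha|_U$ changes the marks by an increasing map. Replacing $P_i$ does not change the set of leaves above any edge of $P_j$ for $j\ne i$. Monotonicity in the $j$th argument follows from~(a) by replacing $P_j$ last.
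\end{proof}

\section{Gr\"obner bases}\label{grobner}

Let $\calM\subset\calF$ be the ideal generated by a possibly infinite set $\calG$ of nonzero elements, scaled to have leading coefficient~$1$. We assume that no $\lt(g)$ with $g\in\calG$ is the degenerate tree $\mathbf 1$. The excluded case is trivial. A monomial $u<\mathbf 1$ would give an infinite chain $\mathbf 1>u>u\circ u>\cdots$, so in that case $g=\mathbf 1$, every monomial is a multiple of $g$, and all the conditions of Theorem~\ref{diamond} hold.

\subsection{Reductions and $S$-polynomials}
An \emph{occurrence} in $\alpha$ is a pair $(P,g)$ with $g\in\calG$ and $\alpha|_P=\lt(g)$. A monomial is \emph{reducible} if it has an occurrence. Each occurrence gives a \emph{multiple} $m_{\alpha,P}(g)$, which equals $\alpha$ plus smaller terms. Let $\calM_{<\alpha}$ be the span of the multiples with leading term less than~$\alpha$. By Proposition~\ref{replace}(a), the multiples span $\calM$, and
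\begin{equation}\label{lower}
m_{\alpha,U}(\calM_{<\gamma})\subset\calM_{<\alpha}\qquad\text{for }\gamma=\alpha|_U.
\end{equation}

\begin{definition}
A \emph{reduction} of $f\neq0$ cancels its leading term by subtracting a scalar times a multiple with that leading term. We write $f\equiv0\pmod{\calG}$ if some finite sequence of reductions takes $f$ to zero.
\end{definition}

\begin{definition}
Let $(Q,g)$ and $(P,g')$ be occurrences in $\gamma$ that share a vertex and together cover $\gamma$; we allow $g=g'$. Then $\gamma$ is a \emph{small common multiple} of $\lt(g)$ and $\lt(g')$, and the corresponding \emph{$S$-polynomial} is
$$
s_\gamma=m_{\gamma,Q}(g)-m_{\gamma,P}(g').
$$
\end{definition}

All monomials of $s_\gamma$ are less than $\gamma$. Hence $s_\gamma\equiv0\pmod{\calG}$ implies $s_\gamma\in\calM_{<\gamma}$.

\subsection{A basis of the ideal}

\begin{definition}
A \emph{packing} of $\alpha$ is a set of pairwise disjoint occurrences in~$\alpha$. For each reducible $\alpha$, choose any packing $(P_1,g_1),\ldots,(P_r,g_r)$ that is maximal under inclusion, and put
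$$
b_\alpha=m_{\alpha;P_1,\ldots,P_r}(g_1,\ldots,g_r).
$$
\end{definition}

Such a packing exists because $\alpha$ has finitely many vertices, and it is nonempty because $\alpha$ is reducible.

\begin{proposition}\label{basis}
Suppose that every $S$-polynomial $s_\gamma$ lies in $\calM_{<\gamma}$. Then the elements $b_\alpha$ form a basis of $\calM$, and $\lt(b_\alpha)=\alpha$.
\end{proposition}

\begin{proof}
Fix $j$, and expand all the $g_i$ with $i\ne j$ into monomials. By Proposition~\ref{replace}(c), this writes $b_\alpha$ as a combination of multiples of $g_j$. The leading terms contribute $m_{\alpha,P_j}(g_j)$, and every other choice of terms contributes a smaller multiple. Thus
\begin{equation}\label{expand}
b_\alpha\in m_{\alpha,P_j}(g_j)+\calM_{<\alpha}\qquad\text{for every }j.
\end{equation}
In particular, $b_\alpha\in\calM$ and $\lt(b_\alpha)=\alpha$, so the $b_\alpha$ are linearly independent.

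Now take any multiple $h=m_{\alpha,Q}(g)$. By maximality, $Q$ shares a vertex with some $P_j$. Then $U=Q\cup P_j$ is a subtree, and $\gamma=\alpha|_U$ is a small common multiple. By Proposition~\ref{replace}(b) and~\eqref{lower},
$$
h-m_{\alpha,P_j}(g_j)=m_{\alpha,U}(s_\gamma)\in\calM_{<\alpha}.
$$
Together with~\eqref{expand}, this gives $h\in b_\alpha+\calM_{<\alpha}$. By induction on $\alpha$, every multiple is a linear combination of the elements $b_\beta$.
\end{proof}

\subsection{Diamond Lemma}

\begin{definition}
The set $\calG$ is a \emph{Gr\"obner basis} of $\calM$ if every nonzero element of $\calM$ has a reducible leading term. An \emph{admissible $\calG$-representation} of $f$ expresses it as a linear combination of multiples, the largest of whose leading terms is $\lt(f)$. For $f=0$ we take the empty combination.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{DK}}]\label{diamond}
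The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\calG$ is a Gr\"obner basis of $\calM$;
\item[(ii)] $f\equiv0\pmod{\calG}$ for every $f\in\calM$;
\item[(iii)] $s_\gamma\equiv0\pmod{\calG}$ for every $S$-polynomial $s_\gamma$;
\item[(iv)] each element of $\calM$ has an admissible $\calG$-representation.
\end{itemize}
\end{theorem}

\begin{proof}
(i) implies (ii): a nonzero element of $\calM$ has a reduction, which lies in $\calM$ and is zero or has a smaller leading term. By well-ordering, repeated reductions reach zero.

(ii) implies (iii): the $S$-polynomials lie in $\calM$.

(iii) implies (iv): by Proposition~\ref{basis}, a nonzero $f\in\calM$ can be written as $\sum c_\alpha b_\alpha$, and $\lt(f)$ is the largest $\alpha$ with $c_\alpha\ne0$. Expanding each $b_\alpha$ by~\eqref{expand} gives an admissible representation.

(iv) implies (i): $\lt(f)$ is the leading term of a multiple, hence reducible.
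\end{proof}

\begin{remark}
Let us compare our conventions with the wording of~\cite{DK}.
\begin{enumerate}
\item There, $\equiv$ is introduced through residues, and a literal reading would make $0$ a residue of every element of $\calM$. The proof and the algorithm in~\cite{DK} use reduction to zero, as we do. Allowing reductions of non-leading terms would change nothing, since from (iii) we use only that $s_\gamma\in\calM_{<\gamma}$.
\item There, a small common multiple need not be covered by the two divisors. The additional $S$-polynomials lie in $\calM$, so (ii) implies this larger version of (iii), which implies ours.
\item There, the summands in (iv) may be compositions of relations with arbitrary elements. Such a summand expands into multiples whose leading terms do not exceed its own, so the two versions of (iv) agree.
\end{enumerate}
\end{remark}

\section{Examples}\label{examples}

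\begin{example}
The operad $\Lie$ has one binary generator and, as a shuffle operad, one relation
$$
g(a_1,a_2,a_3)=\underline{[[a_1,a_2],a_3]}-[[a_1,a_3],a_2]-[a_1,[a_2,a_3]],
$$
where the underlined term is leading for the path-lexicographic ordering of~\cite{DK}. The monomial $\alpha=[[[[a_1,a_2],a_3],a_4],a_5]$ has three occurrences, one for each pair of adjacent vertices. The two outer ones form a maximal packing. Writing $u=g(a_1,a_2,a_3)$, we get
$$
b_\alpha=g(u,a_4,a_5)=[[u,a_4],a_5]-[[u,a_5],a_4]-[u,[a_4,a_5]].
$$
This is~\eqref{expand}: the first summand is a multiple with leading term $\alpha$, and the other two are smaller multiples. The middle occurrence alone is also a maximal packing, and gives $b_\alpha=[g([a_1,a_2],a_3,a_4),a_5]$. The proof works with either choice.
\end{example}

\begin{example}\label{well}
Take one unary generator $x$ over $\mathbb Q$, and order the monomials by $1>x>x^2>\cdots$. This ordering is compatible with compositions, but it is not a well-ordering. The set $\calG=\{x-x^2,\,x-2x^2\}$ generates the ideal $(x)$ and satisfies~(i). A reduction takes $cx^n$ to $cx^{n+1}$ or to $2cx^{n+1}$, so $x$ never reduces to zero, and (ii) fails.
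\end{example}

\section{Further directions}\label{further}

The proof of Proposition~\ref{basis} uses neither division of scalars nor totality of the ordering. It therefore applies over a commutative ring, and to a well-founded partial ordering preserved by compositions, provided that each relation is a monomial plus a combination of strictly smaller ones. This is the generality in which Bergman~\cite{Bergman} treats associative algebras.

The proof also uses only some of the $S$-polynomials: for each occurrence, it needs one overlapping member of the chosen packing. It would be interesting to know whether a good choice of packings can shorten computations with Buchberger's algorithm.

\begin{thebibliography}{99}

\bibitem{Anick} D.~J. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{Bergman} G.~M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

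\bibitem{BCQ} L.~A. Bokut, Y. Chen and J. Qiu, \emph{Gr\"obner--Shirshov bases for associative algebras with multiple operators and free Rota--Baxter algebras}, arXiv:0805.0640.

\bibitem{BD} M.~R. Bremner and V. Dotsenko, \emph{Algebraic Operads: An Algorithmic Companion}, CRC Press, 2016.

\bibitem{CL} C. Chenavier and M. Lucas, \emph{Strategies for linear rewriting systems: link with parallel rewriting and involutive divisions}, arXiv:2005.05764.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396; arXiv:0812.4069.

\bibitem{DT} V. Dotsenko and P. Tamaroff, \emph{Tangent complexes and the Diamond Lemma}, arXiv:2010.14792.

\bibitem{Golod} E.~S. Golod, \emph{Standard bases and homology}, in: Algebra, Some Current Trends, Lecture Notes in Math. \textbf{1352}, Springer, 1988, 88--95.

\bibitem{Hellstrom} L. Hellstr\"om, \emph{A generic framework for diamond lemmas}, arXiv:0712.1142.

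\bibitem{MR} P. Malbos and I. Ren, \emph{Shuffle polygraphic resolutions for operads}, arXiv:2012.15718.

\bibitem{vO} V. van Oostrom, \emph{Z; syntax-free developments}, in: FSCD 2021, LIPIcs, article~24.

\bibitem{Takahashi} M. Takahashi, \emph{Parallel reductions in $\lambda$-calculus}, Inform. and Comput. \textbf{118} (1995), 120--127.

\end{thebibliography}

\end{document}
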